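\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{An asymptotic upper bound theorem for flag pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\ge4$. We show that the maximum number of edges in a flag normal pseudomanifold of dimension $d-1$ on $n$ vertices is
\[
\left(1-\frac1{d-2}+o(1)\right)\frac{n^2}{2}.
\]
We also find the asymptotic maximum of every face number up to dimension $d-3$, and the exponent of the remaining two. This disproves a conjecture of Adamaszek and Hladk\'y in every odd dimension at least five, even for normal pseudomanifolds, and answers two questions of Adamaszek. The extremal complexes come from a test for the equation $\sum_i x_i=0$ that uses only approximate inner products.
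\end{abstract}

\maketitle

\section{Introduction}

All simplicial complexes are finite, and $f_k(\Delta)$ is the number of $k$-dimensional faces of $\Delta$. A complex is \emph{flag} if its faces are the cliques of its graph. A \emph{weak pseudomanifold} of dimension $d-1$ is a complex in which every facet has $d$ vertices and every face with $d-1$ vertices lies in exactly two facets. It is a \emph{normal pseudomanifold} if, in addition, every face with at most $d-2$ vertices, including the empty face, has a connected link. In asymptotic statements the dimension is fixed.

The upper bound theorem of McMullen \cite{McM} and Stanley \cite{Sta} says that cyclic polytopes have the most faces among simplicial polytopes and spheres. For flag spheres of dimension $2m-1$, the expected maximizer is the join of $m$ cycles of nearly equal length \cite{NP,LN}. In particular, one expects
\begin{equation}\label{eq:join}
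f_1(\Delta)\le\left(1-\frac1m\right)\frac{n^2}{2}+n
\end{equation}
when $\Delta$ has $n$ vertices. Gal \cite{Gal} proved this for $m=2$. Adamaszek and Hladk\'y \cite{AH} showed that the join maximizes all face numbers among flag homology $(2m-1)$-manifolds when $n$ is large. Zheng \cite{Zh3,Zh5} treated all $n$ in dimensions three and five.

It is natural to ask how much topology \eqref{eq:join} needs. Adamaszek \cite{Ada} proved it for all large flag weak pseudomanifolds with $f_m=O(n^m)$, a condition that follows from the Dehn--Sommerville relations. He asked whether this condition can be dropped \cite[Section 4]{Ada}. Adamaszek and Hladk\'y \cite{AH} later conjectured that joins of cycles remain extremal among flag pseudomanifolds of odd dimension; see also \cite[Section 5]{ZhS}. For edges, the statement is as follows.

\begin{conjecture}\label{conj}
For each $m\ge2$ and all large $n$, every flag weak pseudomanifold of dimension $2m-1$ on $n$ vertices satisfies \eqref{eq:join}.
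\end{conjecture}

Adamaszek also asked whether flag weak pseudomanifolds of dimension $2m$ have at most $(1-\frac1m+o(1))\frac{n^2}2$ edges. For $m=1$ this follows from a theorem of Clark, Entringer, McCanna and Sz\'ekely \cite{CEMS}. Zheng \cite{Zh3} gave edge bounds for flag normal $3$-pseudomanifolds. As far as we know, A.~Z.~Wagner has settled the case $m=2$ of Conjecture~\ref{conj} in unpublished work.

Our main theorem determines the true asymptotics in every dimension.

\begin{theorem}\label{thm:main}
Fix $d\ge4$ and $1\le k\le d-3$. The maximum of $f_k(\Delta)$ over all flag normal pseudomanifolds $\Delta$ of dimension $d-1$ on $n$ vertices is
\[
(1+o(1))\binom{d-2}{k+1}\left(\frac n{d-2}\right)^{k+1}.
\]
The same holds for flag weak pseudomanifolds.
\end{theorem}

Thus the right comparison is with the Tur\'an graph with $d-2$ parts, whereas joins of cycles give only $\lfloor d/2\rfloor$ parts. Taking $k=1$, we see that Conjecture~\ref{conj} is false for every $m\ge3$, and that the even-dimensional question has a negative answer for every $m\ge2$. For example, a flag normal $5$-pseudomanifold can have $(\frac38-o(1))n^2$ edges, while \eqref{eq:join} allows $\frac13n^2+n$.

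The construction also gives the exponent of the two remaining face numbers.

\begin{theorem}\label{thm:top}
Fix $d\ge3$ and $k\in\{d-2,d-1\}$. The maximum of $f_k(\Delta)$ over all flag normal (or weak) pseudomanifolds $\Delta$ of dimension $d-1$ on $n$ vertices is $n^{d-1-o(1)}$, and it is $o(n^{d-1})$.
\end{theorem}

For $d=3$ this is due to Seress and Szab\'o \cite{SS} and Clark et al.\ \cite{CEMS}. Our work is also close to the constructions that descend from Behrend \cite{Beh} and Ruzsa and Szemer\'edi \cite{RS}. Fox and Loh \cite{FL} found dense graphs in which each edge lies in at least one but only $n^{o(1)}$ triangles. Alon, Moitra and Sudakov \cite{AMS} decomposed nearly complete graphs into large induced matchings. Gowers and Janzer \cite{GJ} built graphs with many cliques, each lying in at most one larger clique. We take from \cite{FL,AMS} the idea that concentration in high dimension can make a rigid geometric graph nearly complete. The additional difficulties here are that \emph{every} clique must extend, that every ridge must extend in exactly two ways, and that all links must be connected.

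\subsection{Overview of the proof}
The upper bounds follow from the removal lemma and Zykov's theorem, a combination already used in \cite{AH}. The lower bounds are obtained in three stages:
\begin{gather*}
\text{zero-sum test}\ \Longrightarrow\ \text{normal complex with a dense core}\\
\Longrightarrow\ \text{normal complex that is almost all core}.
\end{gather*}
We describe them starting from the end.

\step{Folded complexes}
All our complexes map onto the boundary of a cross-polytope, in the following sense.

\begin{definition}\label{def:folded}
A \emph{folded complex} with color set $D$ is a flag complex whose vertices are properly colored by $D$, with a bit $s(v)\in\{0,1\}$ on each vertex, such that:
\begin{enumerate}
\item every face lies in a face using all colors;
\item every face missing exactly one color extends by exactly one vertex with bit $0$ and exactly one vertex with bit $1$.
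\end{enumerate}
The \emph{$i$-flip} of a facet replaces its vertex of color $i$ by the other possible vertex. The complex is \emph{normal} if, for every face $\sigma$, any two facets containing $\sigma$ are connected by flips in colors missing from $\sigma$. The \emph{degree} of $\sigma$ is the number of facets containing $\sigma$ in which all added vertices have bit $0$.
\end{definition}

A normal folded complex is a flag normal pseudomanifold of dimension $|D|-1$.

\step{Reduction to a dense core}
The central step produces $g$ nearly complete parts with only one extra color. In this proposition and the next lemma, asymptotic notation refers to $M\to\infty$.

\begin{proposition}\label{prop:core}
Fix $g\ge2$ and a prime $p\ge5$. For all large $M$ there is a normal folded complex with colors $0,1,\dots,g$ such that:
\begin{enumerate}
\item all degrees are powers of $p$;
\item there are at most $M^{1+o(1)}$ vertices and at least $M^{g-o(1)}$ facets;
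\item there are sets $S_1,\dots,S_g$ of equal size $M^{1-o(1)}$, where $S_i$ consists of vertices of color $i$ and bit $0$, and the edge density between any two of these sets is $1-o(1)$.
\end{enumerate}
\end{proposition}

The \emph{core} $S_1\cup\dots\cup S_g$ may be a vanishing fraction of the vertices. To enlarge it, we multiply two such complexes, using different primes and keeping their colors $0$ separate. This costs one dimension and makes the two extra color classes much smaller than the others. A branched cover then copies the core vertices many times, while the remaining vertices stay negligible in number.

\step{Complexes from pairwise equations}
Let $\Omega$ be a finite set and $\Gamma$ an abelian group. A \emph{pairwise function} $\Psi:\Omega^D\to\Gamma$ is a function together with a decomposition
\[
\Psi(\omega)=\sum_{i\in D}\psi_i(\omega_i)+\sum_{\{i,j\}\subseteq D}\psi_{ij}(\omega_i,\omega_j),
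\]
where $\psi_{ji}(b,a)=\psi_{ij}(a,b)$. We call the $\psi_{ij}$ its \emph{pair terms}. A graph can enforce the equation $\Psi=0$: split each pair term into two additive shares, as in secret sharing, and store one share at each end of the edge. The number of vertices grows by a power of $|\Gamma|$. We obtain a dense core if, on a large set of inputs, the pair terms are almost always constant.

\step{A zero-sum test}
We therefore need an equation with about $M^{|D|-1}$ solutions, taking values in a small group, whose pair terms usually vanish. The next lemma provides one.

\begin{lemma}\label{lem:test}
Fix a finite set $D$ with $|D|\ge3$ and a prime $p\ge5$. For all large $M$ there are nontrivial finite abelian $p$-groups $G,R,\Gamma_0$ with $|G|=M^{1-o(1)}$ and $|R|,|\Gamma_0|=M^{o(1)}$, a function $w:\{0,1\}^D\times G^D\to R$, and pairwise functions
\[
\Phi^0,\Phi^1:(\{0,1\}\times G\times R)^D\to\Gamma_0
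\]
with the following properties.
\begin{enumerate}
\item For $e\in\{0,1\}$, we have $\Phi^e\bigl((s_i,x_i,y_i)_{i\in D}\bigr)=0$ if and only if
\[
\sum_i s_i\equiv e\pmod2,\qquad \sum_i x_i=0,\qquad \sum_i y_i=w(s,x).
\]
\item For all but $o(|G|^2)$ pairs $(x,x')\in G^2$, every pair term of $\Phi^0$ and $\Phi^1$ vanishes at $\bigl((0,x,0),(0,x',0)\bigr)$.
\end{enumerate}
\end{lemma}

\step{Proof idea of the test}
Take $G=\Z_C^N$. Then $\sum x_i=0$ means that the integer vector $\sum x_i-Cq$ vanishes for some vector $q$ of carries. Its squared length is computed from inner products. Most inner products $\langle x_i,x_j\rangle$ are close to their mean, and we replace those by the mean. The resulting test shows only that the vector is sparse, but a short checksum then forces it to be zero. The carries and the rounding error form the witness $w$.

\subsection{Organization}
Section~\ref{sec:test} proves Lemma~\ref{lem:test}. Section~\ref{sec:core} converts the test into a complex and proves Proposition~\ref{prop:core}. Section~\ref{sec:final} enlarges the core and deduces Theorems~\ref{thm:main} and~\ref{thm:top}.

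\section{Proof of the zero-sum test}\label{sec:test}

We first write down a system of congruences with a short binary witness. We then distribute the witness among the variables $y_i$.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Put $r=|D|$; implied constants depend only on $r$ and $p$. Let
\[
c=\Bigl\lfloor\tfrac17\log_p\log M\Bigr\rfloor,\qquad C=p^c,\qquad N=\Bigl\lfloor\frac{\log M}{\log C}\Bigr\rfloor,\qquad G=\Z_C^N.
\]
Then $c\to\infty$, $C^6\le N$, $\log N=\Theta(c)$, $\log M=\Theta(Nc)$ and $M/C\le|G|\le M$. We represent the elements of $G$ by integer vectors in $\{0,\dots,C-1\}^N$.

\step{Rounding}
Let $\mu=N(C-1)^2/4$, which is an integer, and let $T=\lceil cC^2\sqrt N\rceil=O(cN^{5/6})$. Define
\[
\theta(x,x')=\begin{cases}0,&|\langle x,x'\rangle-\mu|\le T,\\ \langle x,x'\rangle-\mu,&\text{otherwise.}\end{cases}
\]
For independent uniform $x,x'\in G$, the inner product has mean $\mu$ and variance at most $NC^4$. By Chebyshev's inequality,
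\begin{equation}\label{eq:cheb}
\Pr\bigl(\theta(x,x')\ne0\bigr)\le c^{-2}=o(1).
\end{equation}
Given $(x_i)_{i\in D}$, let $\bar x=\sum_i x_i\in\Z^N$ and
\[
Q=\sum_i\|x_i\|^2+2\sum_{\{i,j\}}\bigl(\mu+\theta(x_i,x_j)\bigr).
\]
Each inner product has been changed by at most $T$, so
\begin{equation}\label{eq:Q}
\bigl|Q-\|\bar x\|^2\bigr|\le r^2T.
\end{equation}
For $1\le t\le N$ and $0\le\nu<c$, let $\bar x_{t,\nu}$ be the sum over $i$ of the $\nu$th base-$p$ digit of $x_{i,t}$. Thus $\bar x_t=\sum_\nu p^\nu\bar x_{t,\nu}$.

\step{The congruences}
Partition $\{1,\dots,N\}$ into $\lceil N/c^2\rceil$ blocks $B$ of size at most $c^2$. Let $E$, $\Xi$ and $W$ be the least powers of two satisfying
\[
E\ge r,\qquad \Xi>c^2rpE^2,\qquad W>2r^2T.
\]
The unknowns are nonnegative integers
\[
q_1,\dots,q_N,\ \tau<E,\qquad \xi_{B,\nu},\ \xi_B<\Xi,\qquad \zeta<W,
\]
with one $\xi_{B,\nu}$ for each block $B$ and each $0\le\nu<c$, and one $\xi_B$ for each block.

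Fix an integer matrix $H$ with $N$ columns, any $W$ of which are linearly independent modulo $p$. The columns can be chosen greedily, as in Varshamov's bound, since each must avoid at most $(pN)^W$ combinations of earlier ones. So $O(W\log N)=O(c^2N^{5/6})$ rows suffice.

Let $P_1$ be the least power of $p$ with $P_1\ge\Xi$. For $e\in\{0,1\}$, consider the system
\begin{align}
\sum_i s_i&\equiv e+2\tau&&\pmod{P_2},\label{T1}\\
\xi_{B,\nu}\equiv\sum_{t\in B}\bar x_{t,\nu}q_t,\qquad \xi_B&\equiv\sum_{t\in B}q_t^2&&\pmod{P_1},\label{T2}\\
Q-2C\sum_{B,\nu}p^\nu\xi_{B,\nu}+C^2\sum_B\xi_B&\equiv\zeta-r^2T&&\pmod{P_2},\label{T3}\\
H\bar x&\equiv CHq&&\pmod{CP_1}.\label{T4}
\end{align}
Here $P_2\ge P_1$ is a power of $p$ that exceeds twice the absolute value of each side of \eqref{T1} and \eqref{T3}, for all inputs and all values of the unknowns. We may take $P_2=N^{O(1)}$. Hence $\log P_1=O(\log c)$ and $\log P_2=O(c)$.

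We claim that the system is solvable if and only if $\sum s_i\equiv e\pmod 2$ and $\sum x_i=0$ in $G$, and that the solution is then unique.

Suppose that we have a solution. Both sides of each congruence in \eqref{T2} lie in $[0,\Xi)$. So \eqref{T1}, \eqref{T2} and \eqref{T3} are all equalities of integers. The first gives the parity condition. With $v=\bar x-Cq$, the other two give
\[
\|v\|^2+Q-\|\bar x\|^2=\zeta-r^2T.
\]
By \eqref{eq:Q}, we have $\|v\|^2\le\zeta<W$, so $v$ has fewer than $W$ nonzero entries.

Suppose that $v\ne0$, and write $v=p^jv'$ with $v'\not\equiv0\pmod p$. The entries of $v$ have absolute value less than $EC\le CP_1$, so $p^j<CP_1$. Then \eqref{T4} gives $Hv'\equiv0\pmod p$, contrary to the choice of $H$. Hence $\bar x=Cq$, and $\sum x_i=0$ in $G$. This determines $q$, and the equalities determine all other unknowns.

Conversely, suppose that the two conditions hold. Take $q=\bar x/C$, whose entries are less than $r$, and define the other unknowns by the equalities. They lie in the required ranges; for $\zeta=Q-\|\bar x\|^2+r^2T$ this is \eqref{eq:Q}. The claim follows.

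\step{Distributing the witness}
Write every unknown in binary. Let $R$ have one factor $\Z_{P_1}$ for each binary digit of $q_1,\dots,q_N$, and one factor $\Z_{P_2}$ for each remaining binary digit. Given $(y_i)\in R^D$, substitute the coordinates of $\bar y=\sum_i y_i$ for the binary digits in \eqref{T1}--\eqref{T4}. Every congruence still makes sense. Indeed, $q$ does not occur in \eqref{T1} or \eqref{T3}, and it is multiplied by $C$ in \eqref{T4}.

For each coordinate $\beta$ of $\bar y$, add the equation $\beta^2=\beta$. Modulo a prime power, its only solutions are $0$ and $1$. Let $\Phi^e$ list the differences between the two sides of all these equations, and let $\Gamma_0$ be the product of the corresponding cyclic groups. If $\sum x_i=0$, let $w(s,x)$ list the digits of the unique solution, with $e$ the parity of $\sum s_i$. Otherwise put $w(s,x)=0$. Property (1) is now the claim above.

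Apart from $Q$, every expression in $\Phi^e$ has degree at most two in functions of single triples $(s_i,x_i,y_i)$. So $\Phi^e$ is pairwise. Its pair term for $\{i,j\}$ consists of $2\theta(x_i,x_j)$, in the component \eqref{T3}, and of products having a coordinate of $y_i$ or $y_j$ as a factor. Thus \eqref{eq:cheb} gives property (2).

Finally, $R$ has $O(N)$ factors $\Z_{P_1}$ and $O(N\log c/c)$ factors $\Z_{P_2}$. So $\log|R|=O(N\log c)$. Counting the equations gives
\[
\log|\Gamma_0|=\log|R|+O\Bigl(c+\frac{N\log c}{c}+c^3N^{5/6}\Bigr)=O(N\log c).
\]
Both bounds are $o(\log M)$, as required.
\end{proof}

\section{From the test to a dense core}\label{sec:core}

We begin with a general way to turn a pairwise equation into a normal folded complex. A \emph{second difference} of a function $\psi$ of two variables is a value
\[
\psi(a,b)-\psi(a',b)-\psi(a,b')+\psi(a',b').
\]

\begin{lemma}\label{lem:shares}
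Let $|D|\ge3$, let $A$ be a finite set, and put $\Omega=\{0,1\}\times A$. Let $\Psi:\Omega^D\to\Gamma$ be a pairwise function into a finite abelian group. Assume the following about the solutions of $\Psi=0$.
\begin{enumerate}
\item[(a)] Given $i$, all $\omega_j$ with $j\ne i$, and the bit of $\omega_i$, there is exactly one solution.
\item[(b)] If all but two of the $\omega_i$ are fixed, the solutions are connected by steps that change a single $\omega_i$.
\item[(c)] The second differences of each pair term generate $\Gamma$.
\end{enumerate}
Define a graph whose vertices of color $i$ are the pairs $(\omega,\ell)$ with
\[
\omega\in\Omega,\qquad \ell\in\Gamma^{D\setminus\{i\}},\qquad \sum_{j\ne i}\ell_j=-\psi_i(\omega).
\]
Join $(\omega,\ell)$ of color $i$ to $(\omega',\ell')$ of color $j\ne i$ when $\ell_j+\ell'_i=\psi_{ij}(\omega,\omega')$. Give each vertex the bit of its first coordinate. Then the clique complex is a normal folded complex, and a face missing a nonempty set $J$ of colors has degree $|A|^{|J|-1}|\Gamma|^{\binom{|J|-1}2}$.
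\end{lemma}

\begin{proof}
We call $\omega$ the \emph{datum} of a vertex and the $\ell_j$ its \emph{shares}. In a clique using all colors, summing all the shares in two ways shows that the data satisfy $\Psi=0$.

Conversely, let $\sigma$ be a clique missing a nonempty set $J$ of colors, and fix a solution that extends its data. One exists by (a). The shares of the missing vertices toward colors outside $J$ are forced by the edge conditions. The shares within $J$ amount to a $\Gamma$-valued flow on the complete graph on $J$, whose divergence at each point is prescribed by the vertex condition. The prescribed divergences sum to zero because $\Psi=0$. So the possible choices form a coset of the group of circulations, which has order $|\Gamma|^{\binom{|J|-1}2}$. In particular, the choice is unique when $|J|\le2$. Together with (a), this shows that the complex is folded and gives the degrees.

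It remains to prove normality, and we may assume that $|J|\ge2$. An \emph{$\{i,j\}$-move} replaces a facet by any facet with the same vertices outside the colors $i,j$. By (b) and the uniqueness just noted, such a move is a sequence of $i$-flips and $j$-flips. By (a), it can set the datum of color $j$ and the bit of color $i$ arbitrarily. So moves within $J$ take any facet containing $\sigma$ to one with any prescribed solution as its data.

Two facets containing $\sigma$ with the same data differ by a circulation on $J$. Circulations are generated by those supported on triangles $\{i,j,k\}\subseteq J$, so it suffices to realize these. Suppose that the data of colors $j$ and $k$ are $a$ and $b$, and let $a',b'\in\Omega$. Use $\{i,j\}$-moves and $\{i,k\}$-moves alternately, keeping the bit of color $i$, to change these two data along
\[
(a,b)\to(a',b)\to(a',b')\to(a,b')\to(a,b).
\]
By (a), all data return to their initial values. No vertex outside the colors $i,j,k$ has changed, so we have added a circulation on the triangle. The share of color $j$ toward color $k$ changes only during the $\{i,j\}$-moves, and its total change is
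\[
\psi_{jk}(a',b)-\psi_{jk}(a,b)+\psi_{jk}(a,b')-\psi_{jk}(a',b').
\]
Every second difference of $\psi_{jk}$ is a signed sum of such values, with $(a,b)$ fixed. By (c), we obtain every circulation on the triangle.
\end{proof}

To meet conditions (b) and (c), we use $\Phi^0$ when the bits have even sum and a twisted form of $\Phi^1$ when they have odd sum. The twist is an odometer, which runs through all the data in a single cycle.

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Apply Lemma~\ref{lem:test} with $D=\{0,\dots,g\}$. Let $P$ be the exponent of $\Gamma_0$, and put
\[
A=\Z_P\times G\times\Z_p\times R\times\Z_p\times\Gamma_0,
\]
with elements written $a=(u,x,\delta,y,\delta',z)$. Split each factor into nontrivial cyclic groups, and number the resulting coordinates $a^{(0)}=u,a^{(1)},\dots,a^{(L)}$ from left to right. Define $t:A\to A$ by $t^{(0)}(a)=0$ and, for $\nu\ge1$,
\[
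t^{(\nu)}(a)=\begin{cases}1,&a^{(0)}=\dots=a^{(\nu-1)}=0,\\0,&\text{otherwise.}\end{cases}
\]
Write $t^\delta,t^{\delta'},t^z$ for the corresponding components of $t$. Put $a^*=a+t(a)$, with components $x^*,y^*,z^*$ and so on.

For data $(s_i,a_i)_{i\in D}$, let $\epsilon=\sum_iu_i\in\Z_P$ and
\[
F=\Phi^1\bigl((s_i,x_i^*,y_i^*)_i\bigr)-\Phi^0\bigl((s_i,x_i,y_i)_i\bigr).
\]
Define $\Psi$, with values in $\Gamma=\Z_P\times\Z_p\times\Z_p\times\Gamma_0\times\Gamma_0$, by its five components
\begin{gather*}
\epsilon^2-\epsilon,\qquad \sum_i\bigl(\delta_i+\epsilon t^\delta(a_i)\bigr),\qquad \sum_i\bigl(\delta'_i+\epsilon t^{\delta'}(a_i)\bigr),\\
\sum_i\bigl(z_i+\epsilon t^z(a_i)\bigr)-F,\qquad \Phi^0\bigl((s_i,x_i,y_i)_i\bigr)+\epsilon\sum_iz_i^*.
\end{gather*}
Expanding $\epsilon=\sum u_i$ shows that $\Psi$ is pairwise. We check the three conditions of Lemma~\ref{lem:shares}.

\step{Condition (a)}
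The first component vanishes exactly when $\epsilon\in\{0,1\}$. If $\epsilon=0$, the fifth equation says that $\Phi^0=0$. If $\epsilon=1$, the fourth equation says that $\sum z_i^*=F$, and the fifth then says that $\Phi^1$ vanishes on the starred data.

Let $e\in\{0,1\}$ be the parity of $\sum s_i$. By Lemma~\ref{lem:test}(1), the equation $\Psi=0$ is equivalent to
\begin{equation}\label{eq:tri}
\sum_ia_i^{(\nu)}=f_\nu-e\sum_it^{(\nu)}(a_i)\qquad(0\le\nu\le L),
\end{equation}
where the $f_\nu$ are as follows. We have $f_0=e$, and $f_\nu=0$ on the coordinates of $x$, $\delta$ and $\delta'$. On the coordinates of $y$, they form $w(s,x)$ if $e=0$ and $w(s,x^*)$ if $e=1$. On the coordinates of $z$, they form $F$.

The coordinate $\delta$ separates $x$ from $y$, and $\delta'$ separates $y$ from $z$. Therefore
\begin{equation}\label{eq:lag}
f_\nu\text{ depends only on the bits and on coordinates of index at most }\nu-2.
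\end{equation}
Also, $t^{(\nu)}$ depends only on coordinates of index less than $\nu$. Given all the bits and all $a_j$ with $j\ne i$, we can thus solve \eqref{eq:tri} for $a_i$ one coordinate at a time, and the solution is unique.

\step{Condition (b)}
Fix the data of all colors other than $i$ and $j$. A \emph{$\nu$-solution} consists of bits $s_i,s_j$ and coordinates of $a_i,a_j$ up to index $\nu$ that satisfy \eqref{eq:tri} up to index $\nu$. For each choice of bits, either of the two truncated vectors may be chosen freely, and it determines the other. An $i$-flip toggles $s_i$, keeps the datum of $j$, and solves for $a_i$; a $j$-flip is defined likewise. Flips commute with truncation.

We show by induction that alternating flips run through all $\nu$-solutions in one cycle. For $\nu=-1$ this is the cycle of four bit patterns. Let $\nu\ge0$, and let $h_\nu$ be the right side of \eqref{eq:tri}, viewed as a function on $(\nu-1)$-solutions. A $j$-flip keeps $a_i^{(\nu)}$, while an $i$-flip changes it by the change in $h_\nu$.

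Go once around the cycle of $(\nu-1)$-solutions, in the direction in which $i$-flips take $e=0$ to $e=1$. The total change in $a_i^{(\nu)}$ is
\begin{equation}\label{eq:shift}
\sum_{e=1}h_\nu-\sum_{e=0}h_\nu,
\end{equation}
where the sums are over $(\nu-1)$-solutions. For $\nu=0$ it equals $2$.

For $\nu\ge1$ we compute \eqref{eq:shift} modulo $p$. The number of ways to extend a $(\nu-2)$-solution to a $(\nu-1)$-solution is a multiple of $p$. By \eqref{eq:lag}, the term $f_\nu$ therefore contributes zero, and so do the constants $t^{(\nu)}(a_k)$ with $k\ne i,j$. For each of the two bit patterns with $e=1$, each of $t^{(\nu)}(a_i)$ and $t^{(\nu)}(a_j)$ equals $1$ at exactly one solution. Thus \eqref{eq:shift} is $-4$ modulo $p$.

In both cases the change generates the cyclic group of the coordinate $\nu$. This completes the induction, and the case $\nu=L$ gives (b).

\step{Condition (c)}
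Change $u_i$ from $1$ to $2$ and keep everything else fixed. We have $t(a_i)=0$ before and after, so the pair term $\psi_{ij}$ changes by
\[
\bigl(2u_j,\ t^\delta(a_j),\ t^{\delta'}(a_j),\ t^z(a_j),\ z_j^*\bigr).
\]
The difference of any two such vectors is a second difference. Those $a_j$ with $u_j\ne0$ have $t(a_j)=0$, and they generate the first and last factors of $\Gamma$. Next, if the first nonzero coordinate of $a_j$ has index $\nu\ge1$, then $t(a_j)$ has ones in positions $1,\dots,\nu$ and zeros elsewhere. These vectors generate the three middle factors, which proves (c).

\step{The core}
Lemma~\ref{lem:shares} now gives a normal folded complex whose degrees are powers of $p$. Since $|A|=M^{1+o(1)}$ and $|\Gamma|=M^{o(1)}$, it has $M^{1+o(1)}$ vertices. It has at least $|A|^g\ge M^{g-o(1)}$ facets.

Put $\gamma=(1,0,0,0,0)\in\Gamma$. For $1\le i\le g$ and $x\in G$, consider the vertex of color $i$ with bit $0$, with $a=(1,x,0,0,0,0)$, and with share $\gamma$ toward each color in $\{1,\dots,g\}\setminus\{i\}$. Its share toward color $0$ is determined by the vertex condition. Let $S_i$ be the set of these $|G|$ vertices.

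On $S_i\times S_j$ we have $t=0$, so $\psi_{ij}=2\gamma$ whenever the pair terms of $\Phi^0$ and $\Phi^1$ vanish. By Lemma~\ref{lem:test}(2), all but $o(|G|^2)$ pairs in $S_i\times S_j$ are edges.
\end{proof}

\section{From the dense core to the face numbers}\label{sec:final}

We need two operations that preserve normality. The first is a product. If $X$ and $Y$ are folded complexes with the same colors, let $X\otimes Y$ have as vertices the pairs $(v,v')$ of equal color and equal bit. Two pairs are adjacent when they are adjacent in both coordinates.

\begin{lemma}\label{lem:product}
The complex $X\otimes Y$ is folded, and the degree of a face is the product of the degrees of its projections. If $X$ and $Y$ are normal and every degree in $X$ is coprime to every degree in $Y$, then $X\otimes Y$ is normal.
\end{lemma}

\begin{proof}
Using flips, any face of a folded complex can be completed to a facet by vertices of bit $0$. This gives condition (1) of Definition~\ref{def:folded} for the product. Condition (2) and the formula for degrees are immediate.

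Fix a face $(\sigma,\sigma')$ missing the colors $J$. Call a facet containing $\sigma$, $\sigma'$ or $(\sigma,\sigma')$ \emph{basic} if its vertices with colors in $J$ have bit $0$. Consider the group of words in the flips of colors in $J$ that use each flip an even number of times. By normality, it acts transitively on the basic facets containing $\sigma$, and also on those containing $\sigma'$. The size of any orbit on pairs is divisible by both degrees. As these are coprime, there is only one orbit. Finally, every facet containing $(\sigma,\sigma')$ can be flipped to a basic one.
\end{proof}

The second operation is a branched cover. In a normal folded complex, the link of a face missing exactly the colors $i$ and $j$ is a single cycle. We call it an \emph{$ij$-cycle}, and its \emph{degree} is the degree of the face. An $ij$-cycle of degree $e$ has $e$ vertices of each of its two colors with each bit.

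Let $X$ be a normal folded complex with distinct colors $i,\alpha,\beta$. Let $\chi$ map the vertices of color $i$ to $\Z_3$, and let $K$ be an odd positive integer. Define $h:\Z_3\to\Z_K$ by $h(0)=1$ and $h(1)=h(2)=0$. The flag complex $X[\chi,K]$ has the following vertices, which inherit their colors and bits:
\begin{itemize}
\item $(u,\rho,\kappa)$ for $u$ of color $\alpha$, and $(u',\rho',\kappa')$ for $u'$ of color $\beta$, where $\rho,\rho'\in\Z_3$ and $\kappa,\kappa'\in\Z_K$;
\item $(v,b,b')$ for $v$ of color $i$ with $\chi(v)\ne0$, where $b,b'\in\Z_3$;
\item $(v,b,b',\lambda)$ for $v$ of color $i$ with $\chi(v)=0$, where $b,b'\in\Z_3$ and $\lambda\in\Z_K$;
\item the vertices of $X$ of all other colors.
\end{itemize}
Two vertices are adjacent if they lie over adjacent vertices of $X$ and satisfy the condition for their pair of colors, if there is one:
\begin{align*}
i\alpha:&\quad \rho=b+\chi(v)s(u),\quad\text{and }\kappa=\lambda\text{ if }\chi(v)=0;\\
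i\beta:&\quad \rho'=b'+\chi(v)s(u'),\quad\text{and }\kappa'=\lambda-h(b+b')\text{ if }\chi(v)=0;\\
\alpha\beta:&\quad \kappa-\kappa'=h(\rho+\rho').
\end{align*}

\begin{lemma}\label{lem:cover}
Suppose that $K$ is coprime to the degree of every $\alpha\beta$-cycle of $X$. Suppose also that
\begin{equation}\label{eq:chi}
\sum_v(-1)^{s(v)}\chi(v)\ne0
\end{equation}
whenever $v$ runs over the vertices of color $i$ in an $i\alpha$-cycle or an $i\beta$-cycle. Then $X[\chi,K]$ is a normal folded complex. For $j\notin\{i,\alpha,\beta\}$, its $j\alpha$-cycles and $j\beta$-cycles have the same degrees as their images in $X$. The degree of each $\alpha\beta$-cycle is $1$ or $K$ times that of its image.
\end{lemma}

\begin{proof}
The facets lying over a facet $\Sigma$ of $X$ correspond bijectively to the triples $(\rho,\rho',\kappa)\in\Z_3^2\times\Z_K$. Indeed, the triple determines all other labels. When $\chi(v)=0$, the two conditions on $\lambda$ agree because $\rho+\rho'=b+b'$.

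Every clique lying over a subset of $\Sigma$ extends to a facet over $\Sigma$. If it uses at least two of the colors $i,\alpha,\beta$, then it determines the triple, and the extension is unique. Hence the complex is folded, and the claim about $j\alpha$-cycles and $j\beta$-cycles follows.

An $\alpha$-flip keeps $\rho'$ and $\kappa'$. It adds $\chi(v)$ to $\rho$ if the bit changes from $0$ to $1$, and subtracts $\chi(v)$ otherwise. A $\beta$-flip keeps $\rho$ and $\kappa$, and changes $\rho'$ in the same way. All other flips keep the triple.

Now fix a face $\sigma$, and let $J$ be the set of colors among $i,\alpha,\beta$ that it misses. Since $X$ is normal and flips lift, it suffices to connect the facets containing $\sigma$ that lie over one facet $\Sigma$ of our choice. If $|J|\le1$, there is only one.

If $J=\{i,\alpha\}$, these facets are parametrized by $\rho$. Apply $i$-flips and $\alpha$-flips alternately, going once around the $i\alpha$-cycle through $\Sigma$. There is one $\alpha$-flip at each vertex $v$ of color $i$, and its direction is determined by $s(v)$. So $\rho$ changes by plus or minus the sum in \eqref{eq:chi}, which generates $\Z_3$. The case $J=\{i,\beta\}$ is symmetric.

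Suppose that $J=\{\alpha,\beta\}$, and let $v$ be the vertex of color $i$ in $\Sigma$. If $\chi(v)=0$, there is only one facet. Otherwise the facets are parametrized by $\kappa$; this also proves the claim about the degrees of $\alpha\beta$-cycles. Choose $\Sigma$ so that its vertices of colors $\alpha$ and $\beta$ have bit $0$, and put $a=b+b'$ and $\chi=\chi(v)$. The four flips $\alpha,\beta,\alpha,\beta$ change $\kappa$ by
\[
2h(a+\chi)-h(a)-h(a+2\chi)=3h(a+\chi)-1\in\{-1,2\}.
\]
Going once around the $\alpha\beta$-cycle multiplies this change by the degree of the cycle. The result is a unit in $\Z_K$, as required.

Finally, suppose that $J=\{i,\alpha,\beta\}$. By \eqref{eq:chi}, we can choose $\Sigma$ with $\chi(v)\ne0$, and with bit $0$ in the colors $\alpha$ and $\beta$. The loops above let us set $\rho$ while keeping $\rho'$, then set $\rho'$ while keeping $\rho$, and then set $\kappa$ while keeping both.
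\end{proof}

Two applications of this cover allow us to copy an arbitrary set of vertices with bit $0$.

\begin{lemma}\label{lem:copy}
Let $X$ be a normal folded complex whose $i\alpha$-cycles and $i\beta$-cycles have degrees coprime to $3$. Let $K$ be odd and coprime to the degree of every $\alpha\beta$-cycle. Let $S$ be a set of vertices of color $i$ and bit $0$. Then there is a normal folded complex obtained by taking $81K$ copies of each vertex of $S$, $81$ copies of each other vertex of color $i$, $9K$ copies of each vertex of color $\alpha$ or $\beta$, and one copy of each remaining vertex. Copies of vertices with colors outside $\{\alpha,\beta\}$ are adjacent exactly when the originals are. The conclusions of Lemma~\ref{lem:cover} about degrees hold.
\end{lemma}

\begin{proof}
First let $X'=X[s,1]$, where the bit $s$ is regarded as a function into $\Z_3$. The sum in \eqref{eq:chi} is minus the degree of the cycle, so Lemma~\ref{lem:cover} applies. Write the vertices of color $i$ in $X'$ as $(v,b,b')$, and define
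\[
\chi(v,b,b')=\begin{cases}0,&v\in S,\\ 2,&s(v)=1\text{ and }b+b'=0,\\ 1,&\text{otherwise.}\end{cases}
\]

Consider an $i\alpha$-cycle of $X'$, lying over a cycle of $X$ of degree $e$. Each vertex $v$ of color $i$ in the latter has three lifts in the former, since $b'$ is determined and $b$ is arbitrary. So $b+b'$ takes each value once. The sum of $\chi$ over the three lifts is $0$ in $\Z_3$ if $s(v)=0$, and it is $1$ if $s(v)=1$. The sum in \eqref{eq:chi} is therefore $-e\ne0$. The same holds for $i\beta$-cycles. By Lemma~\ref{lem:cover}, the complex $X'[\chi,K]$ has the required properties.
\end{proof}

We use three standard facts in the final proofs.
\begin{itemize}
\item The removal lemma \cite{RS,EFR}: for fixed $j\ge3$, an $n$-vertex graph with $o(n^j)$ copies of $K_j$ can be made $K_j$-free by deleting $o(n^2)$ edges.
\item Zykov's theorem \cite{Zyk}: a $K_{g+1}$-free graph on $n$ vertices has at most $\binom gj(n/g)^j$ copies of $K_j$.
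\item The stellar subdivision of an edge preserves flagness \cite{LN}. It adds one vertex and does not decrease any face number. It also preserves being a normal pseudomanifold, which depends only on the underlying polyhedron.
\end{itemize}
By the last fact, it is enough to construct examples with at most $n$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $\Delta$ be a flag weak pseudomanifold of dimension $d-1$ on $n$ vertices. In the graph of the link of a face with $d-3$ vertices, every edge lies in exactly two triangles. There are thus $O(n^2)$ triangles, and by the removal lemma $o(n^2)$ edges meet all of them. Each of these edges lies in only two triangles, so the link has $o(n^2)$ triangles. Summing over all faces with $d-3$ vertices gives $f_{d-1}(\Delta)=o(n^{d-1})$. Moreover, $f_{d-2}(\Delta)=\frac d2f_{d-1}(\Delta)$.

For the lower bound, fix $\varepsilon>0$ and apply Proposition~\ref{prop:core} with $g=d-1$, $p=5$ and $M=n^{1-\varepsilon}$. For large $n$, the complex has at most $n$ vertices and at least $n^{(1-\varepsilon)(d-1)-o(1)}$ facets. Now let $\varepsilon\to0$.
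\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g=d-2\ge2$. By Theorem~\ref{thm:top}, the graph of a flag weak pseudomanifold of dimension $d-1$ has $o(n^{g+1})$ copies of $K_{g+1}$. It can therefore be made $K_{g+1}$-free by deleting $o(n^2)$ edges, which destroys $o(n^{k+1})$ copies of $K_{k+1}$. Zykov's theorem gives the upper bound.

For the lower bound, fix $0<\varepsilon<1$, and let $\eta=1/(8g)$ and $M=n^{1/2-\eta}$. Take the complex of Proposition~\ref{prop:core} with $p=5$, and rename its color $0$ as $\alpha$. Suspend it by two vertices of a new color $\beta$, with bits $0$ and $1$. The result $Y$ is a normal folded complex whose degrees are powers of $5$. Construct $Y'$ in the same way with $p=7$, exchanging the roles of $\alpha$ and $\beta$.

By Lemma~\ref{lem:product}, the complex $X=Y\otimes Y'$ is normal. It has the $d$ colors $1,\dots,g,\alpha,\beta$, and its degrees have no prime factors other than $5$ and $7$. It has at most $M^{2+o(1)}$ vertices, of which at most $M^{1+o(1)}$ have color $\alpha$ or $\beta$. Let $U_i$ be the product of the core sets of color $i$ in $Y$ and $Y'$. These sets have a common size $L=M^{2-o(1)}$, and any two of them span edge density $1-o(1)$.

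By the prime number theorem, there are distinct primes
\[
K_1,\dots,K_g=(1+o(1))\frac{(1-\varepsilon)n}{81gL}=n^{2\eta+o(1)}.
\]
Apply Lemma~\ref{lem:copy} for $i=1,\dots,g$ in turn, with $S=U_i$ and $K=K_i$. Its hypotheses hold at step $i$. Indeed, the degrees of the $i\alpha$-cycles and $i\beta$-cycles are still those of $X$, and the degrees of the $\alpha\beta$-cycles have prime factors only among $5,7,K_1,\dots,K_{i-1}$. Let $\Delta$ be the resulting flag normal pseudomanifold.

The vertices of $U_i$ have $81K_iL=(1-\varepsilon+o(1))n/g$ copies in total. The other vertices with colors $1,\dots,g$ number at most $81M^{2+o(1)}=o(n)$. The number of vertices with color $\alpha$ or $\beta$ is at most
\[
M^{1+o(1)}\prod_{i=1}^g9K_i=n^{1/2-\eta+2g\eta+o(1)}=o(n).
\]
So $\Delta$ has at most $n$ vertices when $n$ is large. The copies of $U_i$ and $U_j$ still span edge density $1-o(1)$ for all $i\ne j$. Hence
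\[
f_k(\Delta)\ge(1-o(1))\binom g{k+1}\left(\frac{(1-\varepsilon)n}{g}\right)^{k+1}.
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

For $d=2m$ and $k=1$, the theorem gives $(1-\frac1{2m-2}-o(1))\frac{n^2}2$ edges. Since $2m-2>m$ for $m\ge3$, this exceeds the right side of \eqref{eq:join} for large $n$ and disproves Conjecture~\ref{conj} for each such $m$.

\begin{thebibliography}{99}

\bibitem{Ada} M.~Adamaszek, \emph{An upper bound theorem for a class of flag weak pseudomanifolds}, arXiv:1303.5603.

\bibitem{AH} M.~Adamaszek and J.~Hladk\'y, \emph{Upper bound theorem for odd-dimensional flag triangulations of manifolds}, Mathematika \textbf{62} (2016), 909--928.

\bibitem{AMS} N.~Alon, A.~Moitra and B.~Sudakov, \emph{Nearly complete graphs decomposable into large induced matchings and their applications}, J. Eur. Math. Soc. \textbf{15} (2013), 1575--1596.

\bibitem{Beh} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA \textbf{32} (1946), 331--332.

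\bibitem{CEMS} L.~H. Clark, R.~C. Entringer, J.~E. McCanna and L.~A. Sz\'ekely, \emph{Extremal problems for local properties of graphs}, Australas. J. Combin. \textbf{4} (1991), 25--31.

\bibitem{EFR} P.~Erd\H os, P.~Frankl and V.~R\"odl, \emph{The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent}, Graphs Combin. \textbf{2} (1986), 113--121.

\bibitem{FL} J.~Fox and P.-S. Loh, \emph{On a problem of Erd\H os and Rothschild on edges in triangles}, Combinatorica \textbf{32} (2012), 619--628.

\bibitem{Gal} \'S.~R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. \textbf{34} (2005), 269--284.

\bibitem{GJ} W.~T. Gowers and B.~Janzer, \emph{Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques}, arXiv:2003.02754.

\bibitem{LN} F.~H. Lutz and E.~Nevo, \emph{Stellar theory for flag complexes}, Math. Scand. \textbf{118} (2016), 70--82.

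\bibitem{McM} P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem{NP} E.~Nevo and T.~K. Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities}, Discrete Comput. Geom. \textbf{45} (2011), 503--521.

\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, 1978, 939--945.

\bibitem{SS} \'A.~Seress and T.~Szab\'o, \emph{Dense graphs with cycle neighborhoods}, J. Combin. Theory Ser. B \textbf{63} (1995), 281--293.

\bibitem{Sta} R.~P. Stanley, \emph{The upper bound conjecture and Cohen--Macaulay rings}, Stud. Appl. Math. \textbf{54} (1975), 135--142.

\bibitem{Zh3} H.~Zheng, \emph{The flag upper bound theorem for $3$- and $5$-manifolds}, arXiv:1512.06958.

\bibitem{Zh5} H.~Zheng, \emph{The upper bound theorem for flag homology $5$-manifolds}, arXiv:1805.09179.

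\bibitem{ZhS} H.~Zheng, \emph{Face enumeration on flag complexes and flag spheres}, arXiv:1809.06835.

\bibitem{Zyk} A.~A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S. \textbf{24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
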